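\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{The strong Lyapunov functionals of the Hele-Shaw equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alazard proved that $\int\Phi(h)\dd x$ is a convex function of time along the Hele-Shaw flow when $\Phi$ and $\Phi'$ are convex. We show that, in every dimension, no other functional of the form $\int F(h,\nabla h)\dd x$ has this property. In particular, the smallness assumption under which Alazard and Bresch obtained the convexity of the area cannot be removed. We also strengthen the conclusion of Alazard's theorem: the convexity holds jointly in time and in a vertical shift, and the functional inherits the power convexity of $\Phi'$. Thus $\|h_+\|_{L^p}^{p/(p-1)}$ is convex in time for $p\ge2$, positive exponential moments are log-convex, and the maximal height is convex. Finally, none of these functionals is completely monotone, apart from the conserved ones.
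\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Hele-Shaw equation}
Let $n\ge1$ and $\T^n=(\R/2\pi\mathbf{Z})^n$. We study a liquid which obeys Darcy's law under unit gravity, without surface tension, and occupies the region
$$
\Omega(t)=\{(x,y)\in\T^n\times\R\,;\,y<h(t,x)\}.
$$
Its velocity is $-\nabla_{x,y}\phi$ and its pressure is $P=\phi-y$, where $\phi$ is the bounded solution of
$$
\Delta_{x,y}\phi=0\quad\text{in }\Omega(t),\qquad \phi|_{y=h}=h.
$$
If $g=g(x)$ has bounded harmonic extension $\varphi$ to $\Omega(t)$, write $G(h)g=(\partial_y\varphi-\nabla h\cdot\nabla\varphi)|_{y=h}$, with $\nabla=\nabla_x$. The surface moves with the fluid exactly when
\begin{equation}\label{HS}
\partial_th+G(h)h=0.
\end{equation}
A \emph{smooth solution} is a solution in $C^\infty([0,T]\times\T^n)$ for some $T>0$. For the Cauchy problem, see \cite{AMS,AK}.

Following \cite{A,AB}, a functional is called a \emph{strong Lyapunov functional} if it is non-increasing and convex in time along every smooth solution. The first example, $\int h^2\dd x$, is due to Alazard, Meunier and Smets \cite{AMS}. The main theorem of \cite{A} states that
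$$
I_\Phi(t)=\int_{\T^n}\Phi(h(t,x))\dd x
$$
is a strong Lyapunov functional if $\Phi\in C^3$, $\Phi''\ge0$ and $\Phi'''\ge0$. Later works considered functionals of the slope. Alazard and Bresch \cite{AB} proved that the area of the surface is non-increasing, and that it is convex in time if $\nabla h$ and $G(h)h$ are initially small in $L^\infty$. Alazard and Koch \cite{AK}, working on $\R^n$, found many more non-increasing quantities, among them all the norms $\|\nabla h\|_{L^p}$.

\subsection{Main results}
These works do not say whether the condition $\Phi'''\ge0$ or the smallness condition is needed, nor whether more than convexity is true. We address these three questions.

\textbf{Classification.}
Our first result determines all the strong Lyapunov functionals whose integrand is a function of $h$ and $\nabla h$.

\begin{theorem}\label{T1}
Let $n\ge1$ and let $F=F(z,\xi)$ be a real function on $\R\times\R^n$ such that $F$ and $\nabla_\xi F$ are continuous. The following are equivalent.
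\begin{enumerate}[a)]
\item For every smooth solution, $t\mapsto\int_{\T^n}F(h,\nabla h)\dd x$ is convex.
\item $\int_{\T^n}F(h,\nabla h)\dd x$ is a strong Lyapunov functional.
\item $F(z,\xi)=\Phi(z)+\Gamma(z)\cdot\xi$, where $\Gamma$ is continuous, $\Phi$ is $C^1$, and both $\Phi$ and $\Phi'$ are convex.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[i)]
\item The term $\Gamma(h)\cdot\nabla h$ is a divergence, so in case c) the functional is $I_\Phi$.
\item Each of the functionals
$$
\int\sqrt{1+|\nabla h|^2}\dd x,\qquad \int|\nabla h|^p\dd x\ \ (p>1),\qquad \int|h|^p\dd x\ \ (p\ge1,\ p\ne2)
$$
fails to be convex along some smooth solution. In particular, the convexity theorem of \cite{AB} does not extend to large data.
\item The obstruction for $I_\Phi$ is local in $z$ (Proposition~\ref{P:local}). Hence it also excludes $\int h\log h\dd x$, which is a strong Lyapunov functional for the Boussinesq approximation of \eqref{HS}, see \cite{AB}.
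\end{enumerate}
\end{remark}

\textbf{Joint convexity and power convexity.}
The functionals that remain satisfy stronger inequalities than the one proved in \cite{A}. Set
$$
J_\Phi(t,c)=\int_{\T^n}\Phi(h(t,x)+c)\dd x,\qquad (t,c)\in[0,T]\times\R .
$$

\begin{theorem}\label{T2}
Let $h$ be a smooth solution, and let $\Phi\in C^1(\R)$ be convex with $\Phi'$ convex.

$i)$ The function $J_\Phi$ is convex on $[0,T]\times\R$.

$ii)$ Assume also that $\Phi(z)\to0$ as $z\to-\infty$, so that $\Phi,\Phi'\ge0$. If $(\Phi')^\theta$ is convex for some $\theta\in(0,1]$, then $(J_\Phi)^\theta$ is convex. If $\Phi'>0$ and $\log\Phi'$ is convex, then $\log J_\Phi$ is convex.
\end{theorem}

The convexity result of \cite{A} is the restriction of $i)$ to the line $c=0$.

\begin{corollary}\label{C1}
Let $h$ be a smooth solution, $c\in\R$, $2\le p<\infty$ and $\lambda>0$. Then
$$
\|(h(t)-c)_+\|_{L^p}^{p/(p-1)},\qquad \log\int_{\T^n}e^{\lambda h(t,x)}\dd x,\qquad \max_{x\in\T^n}h(t,x)
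$$
are non-increasing convex functions of $t$.
\end{corollary}

\begin{remark}
The theorem of \cite{A} gives the first statement with the exponent $p$ in place of $p/(p-1)$, and the second without the logarithm. Neither survives in the limit which yields the third, a nonlinear analogue of the three lines theorem. We do not claim that the exponent $p/(p-1)$ is optimal.
\end{remark}

\textbf{Higher derivatives.}
For the linearized equation $\partial_th+|D_x|h=0$, Plancherel's theorem shows that $\int h^2\dd x$ is completely monotone and log-convex in time. Both properties are lost for \eqref{HS}.

\begin{proposition}\label{P:third}
Let $n\ge 1$.

$i)$ If $\Phi$ and $\Phi'$ are convex and $\Phi$ is not affine, there is a smooth solution for which the dissipation rate $-I_\Phi'$ is not convex.

$ii)$ For each $\theta\in(0,1)$, there is a smooth solution for which $(\int h^2\dd x)^\theta$ is not convex.
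\end{proposition}

\textbf{The methods.}
Theorem~\ref{T2} comes from writing the derivatives of $J_\Phi$ as integrals over the fluid domain, where a pointwise inequality for the pressure is available. To see that $\Phi'''\ge0$ is necessary, we concentrate $I_\Phi''$ at an almost cusped notch placed on top of a thin spike. For functionals of the slope, we show that convexity in time forces the dissipation to control the functional. We then contradict this bound by storing large slopes where the pressure gradient is small. This last idea is suggested by the waiting time at acute corners \cite{KLV,AK}.

\section{Preliminaries}

This section collects the properties of the equation that we need and describes the solutions used as counterexamples.

\subsection{Basic identities}\label{S:basic}
The operator $G(h)$ is symmetric and annihilates constants, so $\int h\dd x$ is conserved. For smooth $\Phi$, the divergence theorem gives
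$$
I_\Phi'=-\iint_{\Omega}\Phi''(\phi)|\nabla_{x,y}\phi|^2\dd y\dd x.
$$
By approximation, $I_\Phi$ is non-increasing for every convex $\Phi$, as in \cite{AMS,A}. At a minimum point of $h(t)$, the maximum principle gives $G(h)h\le0$, so $\min h(t)$ is non-decreasing.

Adding a constant to a solution gives a solution. Moreover, if $g$ is a smooth solution on $\T=\T^1$, $z\in\R$ and $\ell\in\mathbf{Z}^n\setminus\{0\}$, then
\begin{equation}\label{scaling}
h(t,x)=z+|\ell|^{-1}g(|\ell|t,\ell\cdot x)
\end{equation}
is a smooth solution on $\T^n$.

The potential $\phi$ is smooth in $(t,x,y)$ up to the boundary. For $y\le y_0<\min h$ it equals $e^{(y-y_0)|D_x|}(\phi|_{y=y_0})$, so its first derivatives are bounded. Put
$$
B=\partial_y\phi|_{y=h},\qquad V=\nabla\phi|_{y=h},\qquad q=B^2+|V|^2,\qquad Q=\partial_t\phi+\partial_y\phi .
$$

\begin{lemma}\label{L:Q}
The function $Q$ is the bounded harmonic extension of $q$, and $Q\ge|\nabla_{x,y}\phi|^2$ in $\Omega(t)$.
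\end{lemma}

\begin{proof}
Differentiating $\phi|_{y=h}=h$ gives $V=(1-B)\nabla h$ and
\begin{equation}\label{phit}
\partial_t\phi|_{y=h}=(1-B)\partial_th .
\end{equation}
Since $\partial_th=-B+V\cdot\nabla h$, the right-hand side is $q-B$. This proves the first claim. The function $|\nabla_{x,y}\phi|^2-Q$ is bounded, subharmonic, and zero on the surface. Apply the maximum principle after adding $\eps(y-\max h)$, and let $\eps\to0$.
\end{proof}

This lemma is not new in substance. The identity $(1-B)\partial_th=q-B$ is in \cite{A}. For $\tilde P(t,x,y)=P(t,x,y-t)$ the inequality reads $\partial_t\tilde P\ge|\nabla_{x,y}\tilde P|^2$. Hamilton--Jacobi inequalities of this kind underlie the Hopf--Lax estimates of \cite{CJK,CKM} for flows with a source.

\subsection{Conformal coordinates}\label{S:conf}
In the rest of this section $n=1$. Let $\D$ be the unit disc, with boundary parametrized by $\zeta=e^{-i\alpha}$, and let $\Lambda=|D_\alpha|$. For a real-analytic $Y\colon\T\to\R$, let $\Theta$ be the function holomorphic near $\overline\D$ with $\RE\Theta(e^{-i\alpha})=Y(\alpha)$ and $\Theta(0)\in\R$. Set $W=1+\zeta\Theta'$. On the circle,
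$$
W=u+iv,\qquad u=1+\Lambda Y,\qquad v=Y'.
$$
We call $Y$, or $W$, \emph{admissible} if $u>0$. Any $W$ holomorphic near $\overline\D$, with $W(0)=1$ and $\RE W>0$ on $\overline\D$, comes from an admissible $Y$, unique up to a constant.

If $Y$ is admissible, the map $Z(w)=w+i\Theta(e^{-iw})$ has derivative $W(e^{-iw})$, whose real part is positive for $\IM w\le0$. So $Z$ is injective there. It maps the lower half-plane onto the subgraph of the periodic function $h_0$ defined by $h_0(X(\alpha))=Y(\alpha)$, where $X=\RE Z|_\R$. Harmonicity is preserved by $Z$, and in particular $\phi\circ Z=\IM(Z-w)$. Hence, at $x=X(\alpha)$,
\begin{equation}\label{dict}
\begin{gathered}
\mathrm{d}x=u\dd\alpha,\qquad \partial_xh_0=\frac vu,\qquad G(h_0)g=\frac{\Lambda(g\circ X)}u,\\
G(h_0)h_0=1-\frac1u,\qquad q=\Big|1-\frac1W\Big|^2 .
\end{gathered}
\end{equation}

We shall use the following classical facts about the Hardy space $H^1(\D)$, see \cite[Chapters 1--3]{D}. If $W\in H^1$, then $W(r\,\cdot)$ converges on the circle as $r\to1$, almost everywhere and in $L^1$. A holomorphic function with derivative in $H^1$ is continuous on $\overline\D$ and absolutely continuous on the circle. A conformal map onto the interior of a simple polygon has its derivative in $H^1$ and extends to a homeomorphism of the closures. We also use Littlewood's subordination theorem: if $s$ is subharmonic and $\omega\colon\D\to\D$ is holomorphic with $\omega(0)=0$, then the mean of $s\circ\omega$ on each circle $|\zeta|=r<1$ is at most that of $s$.

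\subsection{Global solutions}
We need solutions which become flat after a time controlled by $\osc Y=\max Y-\min Y$ alone. Related results are the infinite lifetime of analytic starlike domains \cite{GPV} and the eventual regularity theorem of \cite{AK}. We give a direct proof of the version we use. It rests on the classical dynamics of logarithmic singularities, for which see \cite{GV,AMZ}.

\begin{proposition}\label{P:global}
If $Y$ is admissible, then \eqref{HS} has a solution $h\in C^\infty([0,\infty)\times\T)$ with $h(0)=h_0$ and
$$
\|\partial_xh(t)\|_{L^\infty}\le1\qquad\text{for all }t\ge1+\osc Y .
$$
\end{proposition}

\begin{proof}
Choose $r<1$ such that $W$ is holomorphic with positive real part near $\{|\zeta|\le1/r\}$. Then $\mathrm{d}\nu=\frac1{2\pi}\RE W(e^{i\sigma}/r)\dd\sigma$ is a probability measure on $\T$. For $b\in C(\T;\mathbf{C})$ with $\|b\|_\infty<1$, define
$$
W_b(\zeta)=\int\frac{1+\overline{b(\sigma)}\zeta}{1-\overline{b(\sigma)}\zeta}\dd\nu(\sigma),\qquad
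\Pi_b(\zeta)=\frac1{2\pi}\int_\T\frac{e^{i\tau}+\zeta}{e^{i\tau}-\zeta}\,\frac{\mathrm{d}\tau}{|W_b(e^{i\tau})|^2}.
$$
Both functions have positive real part on $\overline\D$, and $\RE\Pi_b=|W_b|^{-2}$ on the circle. By the Schwarz formula, $W=W_{b_0}$ with $b_0(\sigma)=re^{i\sigma}$. Consider the system
$$
\dot b=-b\,\Pi_b(b),\qquad \dot c=\Pi_b(0)-1,\qquad b(0)=b_0,\quad c(0)=\Theta(0).
$$
The vector field is smooth on the open unit ball of $C(\T;\mathbf{C})$, and bounded and Lipschitz on each smaller ball. Since $|b(t,\sigma)|$ decreases in $t$, the solution is global. Set
$$
\Theta(t,\zeta)=c(t)-2\int\log(1-\bar b\zeta)\dd\nu,\qquad\text{so that}\qquad 1+\zeta\partial_\zeta\Theta=W_b .
$$
We claim that
\begin{equation}\label{PG}
1+\partial_t\Theta=W_b\Pi_b .
\end{equation}
The two sides agree at $\zeta=0$. For $k\ge1$, the coefficient of $\zeta^k$ on the left is $-2\int\bar b^k\,\overline{\Pi_b(b)}\dd\nu$. As $W_b=1+2\sum_{m\ge1}\zeta^m\int\bar b^m\dd\nu$, this is also the coefficient of $\zeta^k$ in the Fourier series of $-W_b\overline{\Pi_b}$ on the circle. There the function $W_b\Pi_b+W_b\overline{\Pi_b}=2/\overline{W_b}$ contains no positive power of $\zeta$, and \eqref{PG} follows.

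Let $Z(t)$ and $h(t)$ be associated with $\Theta(t)$ as in \S\ref{S:conf}. By \eqref{PG}, $\IM\big((\partial_tZ+i)\overline{W_b}\big)=1$ on the real line. This means that $u(1+\partial_th)=1$, which is \eqref{HS} in view of \eqref{dict}.

It also follows from \eqref{PG} that, for each $\sigma$,
$$
\frac{\mathrm{d}}{\mathrm{d}t}\big(t+\log|b|+\RE\Theta(t,b)\big)=\RE\big(1+\partial_t\Theta-W_b\Pi_b\big)\big|_{\zeta=b}=0 .
$$
In $\D$ we have $\RE\Theta(0,\cdot)\le\max h_0$ and $\RE\Theta(t,\cdot)\ge\min h(t)\ge\min h_0$. Thus $|b|\le e^{\osc Y-t}$. For $t\ge1+\osc Y$ this gives $2|b|\le1-|b|^2$. The integrand defining $W_b$ then lies in the sector $\{|\IM|\le\RE\}$, so $|v|\le u$.
\end{proof}

\subsection{Spikes}\label{S:spikes}
For $1/2\le r<1$, let
$$
L_r(\alpha)=-\log|1-re^{i\alpha}|^2,\quad \cP_r(\alpha)=\frac{1-r^2}{|1-re^{i\alpha}|^2},\quad
\lambda_r=\frac1{L_r(0)},\quad N_r=\lambda_rL_r .
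$$
These functions of $\alpha$ are even and analytic, $0<\lambda_r<1$, and
$$
|N_r|\le N_r(0)=1,\qquad \Lambda N_r=\lambda_r(\cP_r-1)\ge-\lambda_r .
$$
As $r\to1$, we have $\lambda_r\to0$ and $\Lambda N_r(0)\to+\infty$, while $N_r$ and $\Lambda N_r$ tend to $0$ in $C^1_{\rm loc}(\T\setminus\{0\})$.

\section{Joint convexity and power convexity}

We turn to Theorem~\ref{T2} and its corollary. Here the dimension is arbitrary.

\begin{lemma}\label{L:bulk}
Let $\Phi\in C^\infty(\R)$ vanish near $-\infty$, let $\psi=\Phi'$, and put $j(t)=J_\Phi(t,c_0+\beta t)$ with $c_0,\beta\in\R$. Then
$$
j=\iint_{\Omega}\psi,\qquad j'=\iint_\Omega\psi'\,(\beta-\partial_y\phi),\qquad
j''=\iint_\Omega\psi''\,(Q-2\beta\partial_y\phi+\beta^2),
$$
where $\psi,\psi',\psi''$ are evaluated at $y+c_0+\beta t$.
\end{lemma}

\begin{proof}
If $\chi$ is smooth and vanishes near $-\infty$, then
\begin{equation}\label{stokes}
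\int\chi(h)\dd x=\iint_\Omega\chi'(y),\qquad \int\chi(h)\partial_th\dd x=-\iint_\Omega\chi'(y)\partial_y\phi .
\end{equation}
The second identity is the divergence theorem for $\chi(y)\nabla_{x,y}\phi$. The formulas for $j$ and $j'$ follow. Differentiating the latter, we get
$$
j''=\int\psi'\,(\beta-B)\partial_th\dd x+\iint_\Omega\beta\psi''\,(\beta-\partial_y\phi)-\iint_\Omega\psi'\,\partial_y\partial_t\phi ,
$$
where $y=h$ in single integrals. By \eqref{phit} and an integration by parts in $y$,
$$
-\iint_\Omega\psi'\,\partial_y\partial_t\phi=-\int\psi'\,(1-B)\partial_th\dd x+\iint_\Omega\psi''\,\partial_t\phi .
$$
The two single integrals add up to $(\beta-1)\int\psi'\,\partial_th\dd x$. By \eqref{stokes} this equals $(1-\beta)\iint_\Omega\psi''\,\partial_y\phi$, and the formula for $j''$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We start with $ii)$. Let $\psi=\Phi'$, and suppose first that $\Phi$ is smooth and vanishes near $-\infty$. The convexity of $\psi^\theta$ gives $(1-\theta)(\psi')^2\le\psi\psi''$. Since $\psi''\ge0$, Lemmas~\ref{L:Q} and~\ref{L:bulk} imply
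$$
j''\ge\iint_\Omega\psi''\,\big(|\nabla\phi|^2+(\beta-\partial_y\phi)^2\big)\ge0 .
$$
As in Carleman's method for subharmonic functions, we apply the Cauchy--Schwarz inequality:
$$
(1-\theta)(j')^2\le\Big(\iint_\Omega\sqrt{\psi\psi''}\,|\beta-\partial_y\phi|\Big)^2\le j\,j'' .
$$
So $(j+\eps)^\theta$ is convex for all $\eps>0$, and hence $j^\theta$ is convex. Thus $(J_\Phi)^\theta$ is convex on every segment on which $t$ is not constant, and by continuity on all segments.

In general, $\psi$ is non-decreasing, tends to $0$ at $-\infty$, and $\Phi(z)=\int_{-\infty}^z\psi$. Take a smooth probability density $\varrho_\eps$ supported in $[0,\eps]$ and set
$$
\psi_\eps=\varrho_\eps*(\psi^\theta-\eps)_+^{1/\theta}.
$$
This function is smooth, convex, and vanishes near $-\infty$. By Minkowski's inequality in $L^{1/\theta}(\varrho_\eps\dd s)$, the function $\psi_\eps^\theta$ is convex. Moreover $0\le\psi_\eps\le\psi$ and $\psi_\eps\to\psi$ pointwise. We conclude by dominated convergence.

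If $\log\psi$ is convex, then $\psi^\theta$ is convex for all $\theta\in(0,1]$. Hence $\log J_\Phi=\lim_{\theta\to0}((J_\Phi)^\theta-1)/\theta$ is convex.

For $i)$, fix $m\in\R$ and apply $ii)$ with $\theta=1$ to $\tilde\Phi(z)=\int_{-\infty}^z(\psi-\psi(m))_+$. The difference $\Phi-\tilde\Phi$ is affine on $[m,\infty)$. As $\int h\dd x$ is conserved, $J_\Phi-J_{\tilde\Phi}$ is affine on the region $c\ge m-\min h(0)$. Since $m$ is arbitrary, $J_\Phi$ is convex.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Use $\Phi(z)=z_+^p$ with $\theta=1/(p-1)$, and $\Phi(z)=e^{\lambda z}$. Monotonicity was recalled in \S\ref{S:basic}. Finally, $\lambda^{-1}\log\int e^{\lambda h}\dd x\to\max h$ as $\lambda\to\infty$.
\end{proof}

\section{Functionals of the elevation}

We now show that the conditions $\Phi''\ge0$ and $\Phi'''\ge0$ are necessary. Let $\Phi$ be smooth near the range of $h$, and let $\psi=\Phi'$. After modifying $\Phi$ away from this range, we may use Lemma~\ref{L:bulk} with $c_0=\beta=0$. Green's formula and the symmetry of $G(h)$ give
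$$
I_\Phi''=\iint_\Omega Q\,\Delta_{x,y}\big(\psi(y)\big)=\int\big(\psi'(h)-G(h)\psi(h)\big)\,q\dd x .
$$
(This identity also follows from the elliptic formulation of \cite{A}.) For the solution given by Proposition~\ref{P:global}, it becomes, by \eqref{dict},
\begin{equation}\label{second}
I_\Phi''(0)=\int_\T M_Y\,\Big|1-\frac1W\Big|^2\dd\alpha,\qquad M_Y=\psi'(Y)(1+\Lambda Y)-\Lambda\big(\psi(Y)\big).
\end{equation}

\begin{proposition}\label{P:local}
Let $\Phi$ be smooth near $z_0$, with $\Phi''(z_0)<0$ or $\Phi'''(z_0)<0$. For every $n\ge1$ and every small $\eta>0$, there is a smooth solution with $|h(0,\cdot)-z_0|\le\eta$ and $I_\Phi''(0)<0$.
\end{proposition}

\begin{proof}
By \eqref{scaling} we may take $n=1$. If $\Phi''(z_0)<0$, take $Y=z_0+\eps\cos\alpha$. For small $\eps>0$ it is admissible and $M_Y<0$, so \eqref{second} is negative.

Assume now that $\psi''\le-2\kappa<0$ on $[z_0-\eta,z_0+\eta]$, with $\eta\le1$.

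\emph{Step 1: a spike with a cusped notch.}
Let $\sigma=\eta/2$ and $1/2\le r<\rho<1$, and put
$$
g=1+\sigma\Lambda N_r,\qquad \mu=\frac{g(0)}{\Lambda N_\rho(0)},\qquad Y=z_0+\sigma N_r-\mu N_\rho .
$$
For each $r$ we choose $\rho$ so close to $1$ that $\mu\le\sigma(1-r)$. Then $|Y-z_0|\le\eta$, and
$$
u=1+\Lambda Y=g-g(0)\frac{\cP_\rho-1}{\cP_\rho(0)-1}.
$$
In particular $u(0)=0$. For $\alpha\ne0$ we have
$$
\frac{\cP_\rho(\alpha)-1}{\cP_\rho(0)-1}<\frac{\cP_\rho(\alpha)}{\cP_\rho(0)}\le\frac{\cP_r(\alpha)}{\cP_r(0)}\le\frac{g(\alpha)}{g(0)} .
$$
Indeed, $\cP_r(0)/\cP_r(\alpha)=1+4r(1-r)^{-2}\sin^2(\alpha/2)$ exceeds $1$ and increases with $r$, and $g=(1-\sigma\lambda_r)+\sigma\lambda_r\cP_r$ with $\sigma\lambda_r<1$. So $u>0$ on $\T\setminus\{0\}$.

\emph{Step 2: the sign of $M_Y$ at the cusp.}
For a smooth even function $\chi$,
$$
\Lambda\chi(0)=\int_\T(\chi(0)-\chi(\alpha))K(\alpha)\dd\alpha,\qquad K(\alpha)=\frac1{4\pi\sin^2(\alpha/2)} .
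$$
Write $Y_0=Y(0)$. By Taylor's formula,
\begin{align*}
M_Y(0)&=\psi'(Y_0)+\int_\T\big(\psi(Y)-\psi(Y_0)-\psi'(Y_0)(Y-Y_0)\big)K\dd\alpha\\
&\le\max_{|z-z_0|\le\eta}\psi'(z)-\kappa\int_\T(Y-Y_0)^2K\dd\alpha .
\end{align*}
As $r\to1$, we have $Y(\alpha)-Y_0\to-\sigma$ for every $\alpha\ne0$. Since $K$ is not integrable, Fatou's lemma shows that $M_Y(0)\to-\infty$. Fix $r$ such that $M_Y(0)<0$.

\emph{Step 3: opening the cusp.}
For $0<s<1$ let $Y^s=z_0+s(Y-z_0)$. It corresponds to $W^s=1-s+sW$, so it is admissible. As $s\to1$, $M_{Y^s}\to M_Y$ uniformly. Hence there is $\delta>0$ such that $M_{Y^s}\le-\delta$ on $[-\delta,\delta]$ for $s$ close to $1$. Outside this interval the integrand of \eqref{second} stays bounded, by Step 1.

On the other hand, $u(0)=v(0)=0$, so $|W(e^{-i\alpha})|\le C|\alpha|$. By Fatou's lemma, $\int_{-\delta}^\delta|1-1/W^s|^2\dd\alpha\to+\infty$. Therefore $I_\Phi''(0)\to-\infty$ for the solutions associated with $Y^s$.
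\end{proof}

\section{Functionals of the slope}

In this section we complete the proof of Theorem~\ref{T1}. The main step is one-dimensional.

\begin{proposition}\label{P:slope}
Let $n=1$ and $f\in C^1(\R)$. If $\int_\T f(\partial_xh)\dd x$ is convex in time for every smooth solution, then $f$ is affine.
\end{proposition}

Let $f$ satisfy this hypothesis. Subtracting an affine function, we assume that $f(0)=f'(0)=0$. For admissible $Y$, denote by $E$ and $-\cD$ the values at $t=0$ of the functional and of its time derivative. By \eqref{dict},
$$
E=\int_\T f\Big(\frac vu\Big)u\dd\alpha,\qquad \cD=-\int_\T f'\Big(\frac vu\Big)\partial_\alpha\Big(\frac1u\Big)\dd\alpha .
$$
Let $C_0=2\pi\max_{[-1,1]}f$. A convex function lies above its tangents, so Proposition~\ref{P:global} gives $E-t\cD\le C_0$ for all $t\ge1+\osc Y$. Consequently, every admissible $Y$ satisfies
\begin{equation}\label{static}
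\cD\ge0\qquad\text{and}\qquad E\le C_0+(1+\osc Y)\,\cD .
\end{equation}
The next three lemmas deduce from \eqref{static} that $f=0$, which proves the proposition.

We use the coordinates $(\xi,k)=(v/u,1/u)$ on the half-plane $\{u>0\}$. This change of variables is projective and has Jacobian $u^{-3}>0$. Since $e^{-i\alpha}$ runs clockwise, for an injective admissible $W$ we have
\begin{equation}\label{contour}
\cD=\oint f'(\xi)\dd k,
\end{equation}
where the integral is taken counterclockwise along the boundary of $W(\D)$ in the $(\xi,k)$-plane.

\begin{lemma}
The function $f$ is convex. In particular $f\ge0$.
\end{lemma}

\begin{proof}
Let $\xi_1<\xi_2$, $M>|\xi_1|+|\xi_2|$ and $0<\eps<1$. Let $U$ be the polygonal domain given in the coordinates $(\xi,k)$ by
$$
\big((-M,M)\times(1-\eps,1+\eps)\big)\cup\big((\xi_1,\xi_2)\times(1,2)\big).
$$
Let $W\colon\D\to U$ be a conformal bijection with $W(0)=1$. For $r<1$ the map $W(r\,\cdot)$ is admissible. As $W'\in H^1$, we can let $r\to1$ in \eqref{contour}, and \eqref{static} yields
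$$
2\eps\big(f'(M)-f'(-M)\big)+(1-\eps)\big(f'(\xi_2)-f'(\xi_1)\big)\ge0 .
$$
Letting $\eps\to0$, we find $f'(\xi_2)\ge f'(\xi_1)$.
\end{proof}

\begin{lemma}
The derivative $f'$ is bounded.
\end{lemma}

\begin{proof}
Suppose not, and let $A(\xi)=\frac12(f(\xi)+f(-\xi))$. Then $A'(S)$ and $A(S)/S$ tend to $+\infty$ as $S\to+\infty$. Take any $S>2$ so large that $R:=A'(S)\ge1$, and consider the simply connected domain
$$
U=\{u>1/4,\ |v|<2u\}\cup\{u>R,\ |v|<Su\}.
$$
Let $W\colon\D\to U$ be the conformal bijection with $W(0)=1$ and $W'(0)>0$. It describes a small spike of slope $S$ on top of an acute wedge. Let $E_r,\cD_r,Y_r$ be associated with the admissible map $W(r\,\cdot)$, $r<1$. Since $W(\bar\zeta)=\overline{W(\zeta)}$, we may replace $f$ by $A$ in the definition of $E_r$.

\emph{Upper bound.} In the coordinates $(\xi,k)$, the domain $U$ is the union of $(-2,2)\times(0,4)$ and $(-S,S)\times(0,1/R)$. Apply Green's formula to \eqref{contour} and use $f''\ge0$. This gives
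$$
\cD_r\le8A'(2)+\frac{2A'(S)}R=8A'(2)+2=:D_0 .
$$
(If $f$ is not $C^2$, prove the first inequality for mollifications of $f$, with $U$ fixed, and pass to the limit.) Choose $C$ such that $|\xi|\le C+A(\xi)/(2D_0)$ for all $\xi$. Then
$$
\osc Y_r\le\int_\T|Y_r'|\dd\alpha\le2\pi C+\frac{E_r}{2D_0}.
$$
Inserting this in \eqref{static}, we obtain $E_r\le C_1$, with $C_1$ independent of $r$ and $S$.

\emph{Lower bound.} Since $|W|\le(1+S)\RE W$, the function $W$ is in $H^1$. Its boundary values $u+iv$ lie in $\partial U$ almost everywhere, and on $\partial U$ the condition $u>R$ implies $|v|=Su$. By Fatou's lemma,
$$
C_1\ge\int_\T A\Big(\frac vu\Big)u\dd\alpha\ge A(S)\int_\T(u-R)_+\dd\alpha .
$$
The function $W_\flat(\zeta)=(1-\zeta)^{-2/3}$ satisfies $W_\flat(0)=1$, $|\arg W_\flat|<\pi/3$ and $|W_\flat|>1/2$. So it maps $\D$ into $U$. Apply Littlewood's theorem with $\omega=W^{-1}\circ W_\flat$ to the subharmonic function $(\RE W-R)_+$, and let $r\to1$. Since $\RE W_\flat(e^{-i\alpha})\ge\frac12|\alpha|^{-2/3}\ge2R$ for $0<|\alpha|\le(4R)^{-3/2}$, we get
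$$
\int_\T(u-R)_+\dd\alpha\ge\int_\T(\RE W_\flat-R)_+\dd\alpha\ge\frac1{4\sqrt R}.
$$

We have shown that $A(S)^2\le16C_1^2A'(S)$ for all large $S$. So the derivative of the positive function $1/A$ is eventually at most $-1/(16C_1^2)$, which is impossible.
\end{proof}

\begin{lemma}
The function $f$ vanishes identically.
\end{lemma}

\begin{proof}
Suppose not, and let $L=\sup|f'|<\infty$. Since $f$ is convex and non-negative with $f(0)=0$, there are $c_1,c_2>0$ and a choice of sign such that $f(\xi)\ge2c_1(\pm\xi)_+-c_2$ for all $\xi$. Using $\int v\dd\alpha=0$ and $\int u\dd\alpha=2\pi$, we deduce from \eqref{static} that
\begin{equation}\label{TV}
c_1\int_\T|Y'|\dd\alpha\le2\pi c_2+C_0+L(1+\osc Y)\int_\T|\partial_\alpha(1/u)|\dd\alpha .
\end{equation}
We test this inequality on a spike which carries many thinner ones.

Fix $\eta>0$. By \S\ref{S:spikes}, we can choose $r$ and a closed arc $\Sigma$ around $0$ on which the positive function $u_0=1+\Lambda N_r$ is at least $1+1/\eta$. Take $m$ distinct points $\alpha_1,\dots,\alpha_m$ in the interior of $\Sigma$, and put
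$$
Y=N_r+\sum_{j=1}^mN_\rho(\cdot-\alpha_j).
$$
Then $u\ge u_0-m\lambda_\rho$. As $\rho\to1$, we have $Y\to N_r$ and $u\to u_0$ in $C^1_{\rm loc}$ away from the points $\alpha_j$, whereas $Y(\alpha_j)\to N_r(\alpha_j)+1$. So, for $\rho$ close to $1$, the function $Y$ is admissible, $u\ge1/\eta$ on $\Sigma$, and
$$
|Y|\le3,\qquad\int_\T|Y'|\dd\alpha\ge m,\qquad\int_{\T\setminus\Sigma}|\partial_\alpha(1/u)|\dd\alpha\le C_\eta,
$$
where $C_\eta=1+\int_\T|\partial_\alpha(1/u_0)|\dd\alpha$ does not depend on $m$.

The function $u$ is not constant, and it is a constant plus a combination of $m+1$ Poisson kernels. Clearing denominators, we see that each of its level sets is the zero set of a non-zero trigonometric polynomial of degree at most $m+1$. So $1/u$ takes each value at most $2m+2$ times. As $0<1/u\le\eta$ on $\Sigma$, it follows that
$$
\int_\Sigma|\partial_\alpha(1/u)|\dd\alpha\le(2m+2)\eta .
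$$
Thus \eqref{TV} gives $c_1m\le2\pi c_2+C_0+7L\big(C_\eta+(2m+2)\eta\big)$. Letting $m\to\infty$, we obtain $c_1\le14L\eta$, which is false for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Statement c) implies b) by Theorem~\ref{T2} and \S\ref{S:basic}, and b) implies a) trivially. Assume a).

Fix $z\in\R$ and $\ell\in\mathbf{Z}^n\setminus\{0\}$, and let $e=\ell/|\ell|$. Let $g$ be a smooth solution on $\T$. Using \eqref{scaling} with $m\ell$ in place of $\ell$, we find that
$$
t\mapsto\int_\T F\Big(z+\frac{g(t,x)}{m|\ell|},\,\partial_xg(t,x)\,e\Big)\dd x
$$
is convex for every integer $m\ge1$. Letting $m\to\infty$ and applying Proposition~\ref{P:slope}, we see that $s\mapsto F(z,se)$ is affine. Hence
$$
F(z,se)=\Phi(z)+\Gamma(z)\cdot se,\qquad\text{with}\quad\Phi=F(\cdot,0),\quad\Gamma=\nabla_\xi F(\cdot,0).
$$
The directions $e$ are dense in the unit sphere, so $F(z,\xi)=\Phi(z)+\Gamma(z)\cdot\xi$ everywhere.

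It follows that $I_\Phi$ is convex along every smooth solution. Since $h-c$ is a solution for each constant $c$, the same holds for the mollifications $\Phi_\eps=\varrho_\eps*\Phi$. By Proposition~\ref{P:local}, $\Phi_\eps$ and $\Phi_\eps'$ are convex. Thus $\Phi$ is convex, and hence locally Lipschitz. The convex functions $\Phi_\eps'$ are then locally uniformly bounded, so a subsequence converges locally uniformly to a convex function. This shows that $\Phi$ is $C^1$ and that $\Phi'$ is convex.
\end{proof}

\section{Higher derivatives}

It remains to prove Proposition~\ref{P:third}. Both statements come from a thin crack with a blunt tip.

\begin{lemma}\label{L:crack}
For every $\kappa>0$ there is a smooth solution on $[0,\infty)\times\T$ such that $I(t)=\frac12\int h^2\dd x$ satisfies $I(0)I''(0)<\kappa I'(0)^2$.
\end{lemma}

\begin{proof}
For admissible $Y$, the formulas \eqref{dict} and \eqref{second} give
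$$
I(0)=\frac12\int_\T Y^2u\dd\alpha,\qquad I''(0)=\int_\T\Big|1-\frac1W\Big|^2\dd\alpha .
$$
Keeping only the first Fourier mode of $Y$, we also have
$$
-I'(0)=\int_\T Y\Lambda Y\dd\alpha\ge\pi|W'(0)|^2 .
$$

Let $W_*(\zeta)=(1-\zeta)/\sqrt{1+\zeta^2}$, which belongs to $H^1$. The function $W_*^{-2}=1+2\zeta/(1-\zeta)^2$ omits $(-\infty,1/2]$ in $\D$, so $\RE W_*>0$ there. On the circle, $W_*^2=1-1/\cos\alpha$. Hence $u_*=0$ where $\cos\alpha>0$, and the associated absolutely continuous function $Y_*$ is constant where $\cos\alpha<0$. We take this constant to be $0$, so that $Y_*u_*=0$ almost everywhere.

For $0<\delta\le1/2$ and $\rho=1-\delta$, set
$$
W_\delta=(1-\delta^2)W_*+\delta^2\frac{1+\rho\zeta}{1-\rho\zeta},\qquad Y_\delta=(1-\delta^2)Y_*+\delta^2L_\rho .
$$
The functions $Y_\delta$ are uniformly bounded, and
$$
\int_\T Y_\delta^2u_\delta\dd\alpha\le\delta^4\int_\T L_\rho^2u_*\dd\alpha+\delta^2\int_\T Y_\delta^2\cP_\rho\dd\alpha\le C\delta^2 .
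$$
Let $\zeta\in\D$. If $|1-\zeta|\ge4\delta$, then
$$
|W_\delta(\zeta)|\ge\frac{|1-\zeta|}2-\frac{4\delta^2}{|1-\zeta|}\ge\frac{|1-\zeta|}4 .
$$
Otherwise $|1-\rho\zeta|\le5\delta$, and $\RE W_\delta(\zeta)\ge\delta/25$. So $|W_\delta(\zeta)|\ge c(\delta+|1-\zeta|)$ with an absolute constant $c>0$.

Now take $W=W_\delta(r\,\cdot)$, and let $Y$ be the Poisson integral of $Y_\delta$ at radius $r$. For $\delta$ small and $r$ close enough to $1$, the above estimates give $I(0)\le C\delta^2$ and $I''(0)\le C/\delta$. Moreover $|I'(0)|\ge1$, because $W_*'(0)=-1$. The lemma follows by taking $\delta$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:third}]
By \eqref{scaling} we may take $n=1$. Statement $ii)$ is Lemma~\ref{L:crack} with $\kappa=1-\theta$.

For $i)$, let $h$ be given by the lemma with $\kappa=1/2$. Suppose that $-I_\Phi'$ is convex along all smooth solutions, so that the third forward differences of $I_\Phi$ are non-positive. Since $\Phi'$ is convex, non-decreasing and not constant, there is a point $z_0$ where $\Phi''(z_0)$ exists and is positive. By \eqref{scaling} and the conservation of $\int h\dd x$, the functions
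$$
t\mapsto m^2\int_\T\Big(\Phi\Big(z_0+\frac{h(t,x)}m\Big)-\Phi(z_0)-\Phi'(z_0)\frac{h(t,x)}m\Big)\dd x
$$
have non-positive third differences for all integers $m\ge1$. They converge to $\Phi''(z_0)I(t)$, so $I'''\le0$. Therefore
$$
0\le I(t)\le I(0)+tI'(0)+\tfrac12t^2I''(0)\qquad\text{for all }t\ge0 .
$$
As $I'(0)<0$, this forces $I'(0)^2\le2I(0)I''(0)$, contrary to the choice of $h$.
\end{proof}

\end{document}
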